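# Quantitative group testing with a fixed shore: the exact formulas by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** One defective item is hidden in each of two disjoint sets, and adaptive tests count the defectives in chosen subsets. Karpelevitch recently found the largest searchable second set when the first has six, seven or eight items, using archived certificates checked by machine. We prove the same formulas, on the same ranges, without a computer. One inequality, valid for any number of items, gives the six- and seven-item bounds in a few lines. It reduces the eight-item bound to a nine-line table and a weighted count. The optimal strategies are written out in full.

## 1. Where do the missing columns go?

A set of $m$ *rows* and a set of *columns* each hide one defective. A test names some rows and columns, and the answer is the number of defectives among them. Let $n(k,m)$ be the greatest number of columns for which $k$ adaptive tests always find both. With one row the search is binary, so $n(k,m)\le2^k$. The difference $2^k-n(k,m)$ is the *deficit*.

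Six rows and ten tests allow 973 columns, a deficit of 51. To account for it, follow an optimal strategy while every answer is one. Five tests separate the six rows, so that each has its own set of possible columns. With five tests left, a bound of Aigner forces a deficit of 45 on these sets. The other six units are lost on the way. A test that leaves a group of rows together passes some of its columns to another answer, where a deficit is also forced. Our five tests lose $0,1,1,2,2$ in this manner. We shall charge such losses to the groups of rows in advance, by one formula that covers every strategy.

Aigner [A86] solved the problem for $m\le4$, and Li, Wu and Triesch [LWT18] for $m=5$. Karpelevitch [K1] proved the following two theorems.

**Theorem 1 (Exact searchable sizes).** *We have*
$$n(k,6)=2^k-k^2+7k-21\quad(k\ge9),\qquad n(k,7)=2^k-\tfrac12(3k^2-25k+74)\quad(k\ge14).$$
*For $k\ge9$, any strategy attaining $n(k,6)$ begins by splitting the rows four and two. With $B(k)=2^k-2k^2+16k-44$,*
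$$n(k,8)=\begin{cases}B(k),&k=11,12,\\ B(k)+\lfloor(k-13)/3\rfloor,&k\ge13.\end{cases}$$

**Theorem 2 (Loss from the binary bound).** *Fix $m\ge3$ and let $d=\lceil\log_2m\rceil-1$. Then $2^k-n(k,m)=(m-2^d)\binom kd+O_m(k^{d-1})$. For $m=2$ the deficit is one.*

The proof of Theorem 1 in [K1], the only one we know, uses machine-verified finite bases, rational covers of all possible tests, and refutation trees. We replace all of these. The only result we quote without proof is Frank's sandwich theorem.

Several ideas come from [K1]: working with deficits, cloning columns, and shifting the budget by the number of rows still to be separated. The first term of our Proposition 3 is Lemma 3 there. The plan of the eight-row bound, with its marked blocks and weighted inequality, is also from [K1], and our strategies open as described there. The new ingredients are the second term of Proposition 3, its proof, and the direct arguments that it makes possible.

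## 2. How to bound a search and how to finish one

### 2.1 What a test does to deficits

At any stage the possible pairs form a *state*, a disjoint union of complete bipartite *blocks*. With $r$ tests left, $[d]_h$ denotes a block with $h$ rows and $2^r-d$ columns, and $d$ is its deficit. A block with one row is a *star* and is written simply $d$. Blocks without columns are retained. The *profile* lists the row counts, as in $3221$.

Call the answer one *mixed* and the other two *pure*. A test cuts the columns of a block into two pieces. Their deficits, measured from $2^{r-1}$, add up to that of the block. There are two possibilities for the rows.

- The block is **split**. Then $[x+y]_{a+b}$ leaves $[x]_a,[y]_b$ in the mixed answer, $[y]_a$ in one pure answer and $[x]_b$ in the other.
- The block is **kept**. Then $[x+y]_h$ leaves $[x]_h$ in the mixed answer and $[y]_h$ in one pure answer, its *side*. We say that it *pays* $y$.

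If $D$ is the total deficit, $D'$ that of the mixed answer and $p$ the total payment, then
$$D=D'+p.\tag1$$

Deficits in a searchable state are nonnegative. In constructions we allow $d>2^r$, meaning no columns. This is harmless, since $(2^{r-1}-x)_++(2^{r-1}-y)_+\ge(2^r-x-y)_+$, where $z_+=\max(z,0)$.

A searchable state stays searchable if we raise a deficit, discard a block or delete a row. It also stays searchable if we *clone* $[d]_{a+b}$ into $[d]_a,[d]_b$, because the two copies of a column can be tested alike.

### 2.2 One inequality for all states

For integers $n,u\ge0$ put
$$L_n(u)=\sum_{j\ge0}(n-2^j)_+\binom uj,\qquad \Delta_n(u)=L_n(u+1)-L_n(u)=\sum_{j\ge0}(n-2^{j+1})_+\binom uj.$$
Both are nondecreasing in $n$ and $u$, and convex in $n$. Comparing coefficients gives
$$\Delta_{a+b}(u)\le L_a(u)+L_b(u),\qquad \Delta_{a+b}(u+1)-\Delta_{a+b}(u)\le\Delta_a(u)+\Delta_b(u).\tag2$$
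The first is an equality when $|a-b|\le1$. Throughout, $C=\binom u2$. Then $L_1=0$, $L_2=1$, $L_3=u+2$, and
$$L_n(u)=2u+3+(n-4)(C+u+1)\qquad(4\le n\le8).\tag3$$

Let a state have $H$ rows in blocks of sizes $h_i$. Its *excess* is $e=\sum(h_i-1)$. With $r$ tests left, its *level* is $u=r-e$.

**Proposition 3.** *A searchable state of level $u\ge0$ has total deficit at least*
$$G(u)=L_H(u)+\sum_i\sum_{j=2}^{h_i}\Delta_{H-j}(u).$$

For stars this is Aigner's bound [A88, Prop. 3.25].

*Proof.* Induct on $r$. If $r=0$, all blocks are stars and at most one has a column, so $D\ge H-1=G(0)$. Otherwise consider the first test. Let the kept blocks on the two sides form families $\mathcal A,\mathcal B$, with $a,b$ rows and excesses $e_{\mathcal A},e_{\mathcal B}$.

*Case 1: the test splits $I\ge1$ blocks,* of sizes $h_1,\dots,h_I$. Both sides have level at least $u$, so $p\ge\Delta_{a+b}(u)$ by (2). The mixed answer has level $u+I-1$, which raises $L_H$ by at least $(I-1)\Delta_H(u)$. Splitting block $i$ lowers the double sum by at most its last term $\Delta_{H-h_i}(u)$. Convexity in the index gives
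$$\sum_{i\le I}\Delta_{H-h_i}(u)\le(I-1)\Delta_H(u)+\Delta_{a+b}(u),$$
so (1) gives $D\ge G(u)$.

*Case 2: nothing is split and $u\ge1$.* Put $v=u-1$. The family $\mathcal A$ has level $v+e_{\mathcal B}$, so it pays at least
$$L_a(v)+e_{\mathcal B}\Delta_a(v)+\sum_{i\in\mathcal A}\sum_{j=2}^{h_i}\Delta_{a-j}(v),$$
and likewise for $\mathcal B$. Add the two bounds. Each pair $(i,j)$ with $i\in\mathcal A$ receives $\Delta_{a-j}(v)+\Delta_b(v)$, and symmetrically for $\mathcal B$. By (2), $p\ge G(u)-G(v)$. Also $D'\ge G(v)$.

*Case 3: nothing is split and $u=0$.* Let $h\ge2$ be the largest block size and $t=r-1=e-1$. In the mixed answer, delete a row from a largest block. This restores level zero.

If $H\le4$, the deletion lowers $G(0)$ by one. The largest block pays at least one, as cloning shows, and we are done.

Let $H\ge5$, and recall that $\Delta_n(0)=(n-2)_+$. The deletion lowers $L_H$ by one, the sum for the chosen block by $H-4$, and each of the other $e-h+1$ terms by at most one. It therefore suffices to show
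$$p\ge t+H-h-1.$$

Both sides have level at least $-1$. A side with $n$ rows pays at least $n-1$ if its level is nonnegative. At level $-1$ it pays at least $n-2$, by deleting a row. For $n\ge3$ it pays at least $n-1$ plus its level. Choose the names so that $a\ge3$.

If $\mathcal A$ consists of stars, then $p\ge(a-1+t)+(b-2)$, which suffices. Otherwise $\mathcal B$ has nonnegative level and pays at least $b-1$. It remains to show that $\mathcal A$ pays at least $t+a-c$, where $c\le h$ is its largest block size.

If only one block of $\mathcal A$ is not a star, its level is $t-c+1$ and the claim follows. If at least two are not stars, then $a\ge c+2$ and $t\ge c-1$. Clone $\mathcal A$ into stars. Then $c$ times its payment is at least
$$L_a(t)\ge a-1+(a-2)t=c(t+a-c-1)+(a-c-2)(t-c+1)+1.$$
The payment is an integer, so it is at least $t+a-c$. ∎

**Lemma 4.** *Suppose a searchable state has exactly two blocks, neither a star. Then $D\ge G(u)+1$ for $u\ge1$, and for profile $22$ also at $u=0$.*

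*Proof.* We find a spare unit in the preceding proof. If one block is split, the other, with $b$ rows, pays at least $L_b(u)>\Delta_b(u)$. If both are split, use $\Delta_{h_1}+\Delta_{h_2}<\Delta_H$.

If neither is split, bound their payments separately, as in Case 2. When one block has $a\ge3$ rows, the last term of the other uses $\Delta_a(v+1)-\Delta_a(v)\le\Delta_a(v)$, which is strict. For profile $22$, carry the spare unit by induction from $u=0$, where cloning gives $2D\ge L_4(2)=7$. ∎

We also use a *doubling rule*. If a test leaves $j$ rows of a single block together, each column piece meets those rows in some answer. So the block's deficit is at least twice the bound for $j$ rows with one test fewer.

With $r$ tests left and nonnegative level, we obtain these bounds on $D$.

**Table 1.**

| $2$, $11$ | $3$ | $21$ | $111$ | $4$ | $31$ | $22$ | $211$ | $1111$ |
|---|---|---|---|---|---|---|---|---|
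| $1$ | $r$ | $r+1$ | $r+2$ | $2r-2$ | $2r-1$ | $2r$ | $2r+1$ | $2r+3$ |

For profile $4$, either three rows stay together and doubling applies, or the mixed answer has profile $22$. For larger states, each block adds the following amount to $L_H(u)$.

**Table 2.**

| | $h=2$ | $h=3$ | $h=4$ | $h\ge5$ |
|---|---|---|---|---|
| $H=5$ | $1$ | $1$ | $1$ | $1$ |
| $H=6$ | $2$ | $3$ | $3$ | $3$ |
| $H=7$ | $u+3$ | $u+5$ | $u+6$ | $u+6$ |
| $H=8$ | $2u+4$ | $3u+7$ | $3u+9$ | $3u+10$ |

### 2.3 States that finish a strategy

The next lemma is a special case of [K2, Theorem 1.3]. We give a short proof using two devices from that paper, separating adjacent stars and making one common integer allocation.

**Lemma 5.** *At most eight stars are searchable in $r$ tests if every $j$ of them have total deficit at least $L_j(r)$.*

*Proof.* The case $r=0$ is clear. For $r\ge1$, add stars of very large deficit to make eight, and sort them so that $d_1\le\dots\le d_8$. Put odd and even indices on opposite sides. We claim that a set $S$ with $a$ indices on one side and $b\le a$ on the other satisfies
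$$d(S)\ge f:=L_{a+b}(r-1)+L_a(r-1)+L_b(r-1).$$
If $a-b\le1$ or $(a,b)=(4,2)$, then $f=L_{a+b}(r)$ and this is the hypothesis. Otherwise the ordering gives
$$2d(S)\ge\sum_{i\le2b+1}d_i+\sum_{i\le2a-1}d_i\ge L_{2b+1}(r)+L_{2a-1}(r).$$
For $(a,b)=(2,0),(3,0),(4,0)$, the right side exceeds $2f-1$ by $r-1$, $\binom{r-1}2$, $3\binom{r-1}2$ respectively. For $(3,1)$ and $(4,1)$ it does so by $(r-2)(r-3)/2$. All these are nonnegative, proving the claim.

Frank's theorem [F82] states that if $\phi\le\psi$ are integer set functions vanishing on the empty set, with $\phi$ supermodular and $\psi$ submodular, then some integer vector $x$ has $\phi(S)\le x(S)\le\psi(S)$ for all $S$. Apply it to $\phi(S)=L_{|S|}(r-1)$ and $\psi(S)=d(S)-L_a(r-1)-L_b(r-1)$. Let star $i$ pay $d_i-x_i$. All three answers satisfy the hypothesis for $r-1$. ∎

By (3), four to eight stars with $u$ tests left are searchable under the following conditions:

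> $(*)$ The total is $L_H(u)$, no deficit exceeds $C+u+1$, and the smallest one, two and three deficits sum to at least $0$, $1$ and $u+2$.

**Lemma 6.** *The following states, with nonnegative deficits, are searchable in $r\ge1$ tests.*

1. *$[a]_2,b,c$, if $a\ge1$, $b+c\ge1$, $a+\min(b,c)\ge r+1$, $a+b+c\ge2r+1$ and $(a,b,c)\ne(1,r,r)$.*
2. *$[a]_3,b$, if $a\ge r\ge3$ and $a+b\ge2r-1$.*
3. *$[2r-2]_4$, if $r\ge4$.*
4. *$[2r]_2,[1]_2$.*

Taking stars of large deficit, this includes $[1]_2$, $[r]_3$, and $[a]_2,b$ with $a\ge1$, $a+b\ge r+1$.

*Proof.* In 1, put the stars on opposite sides. If $a\ge2$, split it as evenly as possible and let the stars pay nothing. If $a=1$, assume $b\ge r+1$. Split $a$ into $1,0$, and let $b$ pay one on the side of the piece $0$. Lemma 5 covers all answers.

In 2, split into $[a-1]_2,1$, let $b$ pay nothing on the side of the single row, and use 1. In 3, split into $[r-1]_3,r-1$ and use 2. In 4, split both blocks to obtain $r,r,1,0$. ∎

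## 3. Six and seven items

### 3.1 The first test decides the bound

For six rows let $u=k-5\ge1$. By Table 2 and Lemma 4, a first split into $42$ forces $D\ge L_6(u)+6$, and a split into $33$ forces $D\ge L_6(u)+7$. Any other test leaves five rows together, and doubling gives $D\ge2L_5(u)+2=L_6(u)+2u+5$. Hence
$$D\ge L_6(u)+6=2C+4u+11=k^2-7k+21,\tag4$$
and equality requires the split into four and two.

For seven rows let $u=k-6\ge1$. The splits $52$ and $43$ force $L_7(u)+2u+10$ and $L_7(u)+2u+12$. If six rows stay together, doubling (4) gives the larger value $4C+8u+22$. Hence
$$D\ge L_7(u)+2u+10=3C+7u+16=\tfrac12(3k^2-25k+74).\tag5$$

### 3.2 Strategies that meet these bounds

Each line below gives the three answers to one test, applied to the mixed state on the previous line. Unless noted otherwise, Lemmas 5 and 6 cover the pure answers. Each final mixed state satisfies $(*)$.

**Six rows.** Start from $[2C+4u+11]_6$ with $u+5$ tests, $u\ge4$.

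| tests left | mixed | pure | pure |
|---|---|---|---|
| $u+4$ | $[2C+2u+5]_4,\ [2u+6]_2$ | $[2u+6]_4$ | $[2C+2u+5]_2$ |
| $u+3$ | $[2C+u+2]_3,\ u+3,\ [2u+5]_2$ | $[u+3]_3$ | $2C+u+2,\ [1]_2$ |
| $u+2$ | $[2C-1]_2,\ u+3,\ u+3,\ [2u+4]_2$ | $[u+3]_2,\ 0$ | $2C-1,\ [1]_2$ |
| $u+1$ | $C-1,\ C,\ u+3,\ u+2,\ [2u+3]_2$ | $C-1,\ [1]_2$ | $C,\ 0,\ 1$ |
| $u$ | $C-1,\ C,\ u+2,\ u+1,\ u+1,\ u+2$ | $u+1,\ 0,\ 1$ | $u+2,\ 0,\ 1$ |

The range $u\ge4$ ensures $C\ge u+2$.

**Five rows.** We need this case of [LWT18] for seven. Start from $[C+3u+5]_5$ with $u+4$ tests, $u\ge7$.

| tests left | mixed | pure | pure |
|---|---|---|---|
| $u+3$ | $[C+u+1]_4,\ 2u+4$ | $[2u+4]_4$ | $C+u+1$ |
| $u+2$ | $[C-1]_3,\ u+2,\ 2u+4$ | $[u+2]_3$ | $C-1,\ 0$ |
| $u+1$ | $[C-u-3]_2,\ u+2,\ u+2,\ 2u+4$ | $[u+2]_2,\ 0$ | $C-u-3,\ 0$ |
| $u$ | $u+1,\ C-2u-4,\ u+2,\ u+2,\ 2u+3$ | $u+1,\ 0,\ 1$ | $C-2u-4,\ 0$ |

**Seven rows.** Start from $[3C+7u+16]_7$ with $u+6$ tests, $u\ge8$.

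| tests left | mixed | pure | pure |
|---|---|---|---|
| $u+5$ | $[2C+3u+8]_5,\ [C+4u+8]_2$ | $[C+4u+8]_5$ | $[2C+3u+8]_2$ |
| $u+4$ | $[2C+u+2]_4,\ 2u+6,\ [C+4u+7]_2$ | $[2u+6]_4$ | $2C+u+2,\ [1]_2$ |
| $u+3$ | $[2C-u-3]_3,\ 2u+5,\ 2u+6,\ [C+4u+6]_2$ | $[2u+5]_3,\ 0$ | $2C-u-3,\ [1]_2$ |
| $u+2$ | $[2C-3u-7]_2,\ 2u+4,\ 2u+5,\ 2u+5,\ [C+4u+5]_2$ | $[2u+4]_2,\ 0,\ 1$ | $2C-3u-7,\ [1]_2$ |
| $u+1$ | $[2C-3u-8]_2,\ u+3,\ 2u+4,\ 2u+5,\ C+u+1,\ 3u+4$ | $[1]_2,\ u+1,\ C+u+1$ | $1,\ 0,\ 3u+4$ |
| $u$ | $C-2u-3,\ C-u-5,\ u+2,\ 2u+3,\ u+4,\ C+u+1,\ 3u+4$ | $C-2u-3,\ 1,\ u+1,\ 0$ | $C-u-5,\ 1,\ 0$ |

The five-row pure answer is the preceding strategy at $u+1$. The range $u\ge8$ ensures $C\ge3u+4$. This proves Theorem 1 for six and seven items.

## 4. Eight items and the gain of one in three

### 4.1 Two strategies

For $k\ge14$ put $u=k-6$ and $g=\lfloor(u-7)/3\rfloor$. Then $C\ge2u+12+3g$, and $B(k)+g$ columns form the block $[4C+10u+20-g]_8$.

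| tests left | mixed | pure | pure |
|---|---|---|---|
| $u+5$ | $[2C+6u+9-g]_6,\ [2C+4u+11]_2$ | $[2C+4u+11]_6$ | $[2C+6u+9-g]_2$ |
| $u+4$ | $[2C+4u+3-g]_4,\ [2u+6]_2,\ [2C+4u+10]_2$ | $[2u+6]_4$ | $[2C+4u+3-g]_2,\ [1]_2$ |
| $u+3$ | $[C+2u-5-3g]_3,\ C+2u+8+2g,\ [2u+5]_2,\ [2C+3u+9+g]_2$ | $[C+2u+8+2g]_3,\ [u+1-g]_2$ | $C+2u-5-3g,\ [1]_2$ |
| $u+2$ | $[C-9-3g]_2,\ 2u+4,\ C+2u+3,\ [2u+4]_2,\ [2C+2u+11+3g]_2$ | $[2u+4]_2,\ [1]_2$ | $C-9-3g,\ 5+2g,\ [u-2-2g]_2$ |
| $u+1$ | $u+1,\ C-u-10-3g,\ 2u+4,\ C+2u+2,\ [2u+3]_2,\ C+u+2,\ C+u+9+3g$ | $u+1,\ [1]_2,\ C+u+2$ | $C-u-10-3g,\ 0,\ 1,\ C+u+9+3g$ |
| $u$ | $u+1,\ C-u-11-3g,\ 2u+4,\ C+u+1,\ u+1,\ u+2,\ C+u+1,\ C+8+3g$ | $0,\ 1,\ u+1,\ u+1$ | $0,\ u+2,\ 1,\ u+1$ |

The last star obeys $(*)$ precisely because $3g\le u-7$. The six-row pure answer was solved in Section 3. The pure answer $[C+2u+8+2g]_3,[u+1-g]_2$ continues as follows.

| tests left | mixed | pure | pure |
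|---|---|---|---|
| $u+2$ | $[C+u+6+2g]_2,\ u+2,\ [u-g]_2$ | $[u+2]_2$ | $C+u+6+2g,\ [1]_2$ |
| $u+1$ | $[C+u+3+g]_2,\ u+2,\ u-1-g,\ 1$ | $[g+3]_2,\ u-1-g$ | $0,\ 1$ |
| $u$ | $u+1,\ C+2+g,\ u+1,\ u-1-g,\ 1$ | $u+1,\ 1,\ 0$ | $C+2+g,\ 0$ |

For $k=11,12,13$ put $u=k-7$. Now $B(k)$ columns form the block $[4C+14u+30]_8$.

| tests left | mixed | pure | pure |
|---|---|---|---|
| $u+6$ | $[2C+8u+15]_6,\ [2C+6u+15]_2$ | $[2C+6u+15]_6$ | $[2C+8u+15]_2$ |
| $u+5$ | $[2C+6u+7]_4,\ [2u+8]_2,\ [2C+6u+14]_2$ | $[2u+8]_4$ | $[2C+6u+7]_2,\ [1]_2$ |
| $u+4$ | $[2C+4u-1]_2,\ [2u+8]_2,\ [2u+7]_2,\ [2C+6u+13]_2$ | $[2u+8]_2,\ [1]_2$ | $[2C+4u-1]_2,\ [1]_2$ |
| $u+3$ | $[2C+4u-2]_2,\ [2u+7]_2,\ u+4,\ u+3,\ C+3u+4,\ C+3u+9$ | $[1]_2,\ u+4,\ C+3u+4$ | $[1]_2,\ u+3,\ C+3u+9$ |
| $u+2$ | $[2C+4u-6]_2,\ [2u+4]_2,\ 5,\ 3,\ C+2u+2,\ C+2u+7$ | $[4]_2,\ u-1,\ u+2$ | $[3]_2,\ u,\ u+2$ |
| $u+1$ | $C+2u+2,\ C+2u-8,\ [2u+2]_2,\ 4,\ 3,\ C+u+2,\ C+u+6$ | $C+2u+2,\ [2]_2,\ u,\ u+1$ | $C+2u-8,\ 1,\ 0$ |
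| $u$ | $C+u+1,\ C+2u-9,\ u+1,\ u+1,\ 4,\ 3,\ C+u+1,\ C+5$ | $u+1,\ u+1,\ 0,\ 1$ | $1,\ u+1,\ 0,\ u+1$ |

The six-row pure answer is the strategy of Section 3 at $u+1$. The state $C+2u+2,[2]_2,u,u+1$ takes one further test, with mixed answer $C+u+1,1,1,u,u+1$ and pure answers $u+1,1,0$ and $1,0$.

### 4.2 Sharper bounds for eight rows

From now on all states are searchable. For an eight-row state of level $u$ put $\rho=D-L_8(u)$, and let $\rho'$ belong to its mixed answer. If the test splits $I$ blocks, that answer has level $u+I-1$. By (1),
$$\rho=\rho'+p+\begin{cases}-(4u+2),&I=0,\\0,&I=1,\\4u+6,&I=2,\end{cases}\tag6$$
and $\rho\ge\rho'+p+8u+16$ for $I\ge3$. We call the bound on $\rho$ from Table 2 the *basic bound*. In the next table, a notation such as $31/11$ shows a cheapest distribution of the kept blocks between the sides.

**Lemma 7.** *The improved bounds on $\rho$ below hold in the stated ranges.*

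| profile | basic | improved | range | $I=1$: new profile, bound on $p$ | $I\ge2$: bound on $\rho$ | $I=0$: bound on $p$ |
|---|---|---|---|---|---|---|
| $311111$ | $3u+7$ | $3u+8$ | $u\ge3$ | $2111111$, $u+4$ $(111/11)$ | none | $4u+6$ $(31/1111)$ |
| $32111$ | $5u+11$ | $5u+12$ | $u\ge3$ | $221111$, $u+4$ $(21/11)$; $311111$, $2u+4$ $(31/11)$ | $6u+13$ | $4u+8$ $(31/211)$ |
| $22211$ | $6u+12$ | $6u+13$ | $u\ge3$ | $221111$, $2u+5$ (only $22/11$) | $6u+14$ | $4u+9$ $(22/211)$ |
| $3221$ | $7u+15$ | $7u+18$ | $u\ge4$ | $22211$, $u+5$ $(21/2)$; $32111$, $2u+6$ $(31/2)$ | $8u+19$ | $4u+11$ $(31/22)$ |
| $2222$ | $8u+16$ | $8u+20$ | $u\ge4$ | $22211$, $2u+7$ $(22/2)$ | $8u+20$ | $4u+12$ $(22/22)$ |
| $332$ | $8u+18$ | $8u+22$ | $u\ge4$ | $3221$, $u+5$; $3311$, $2u+8$ | $9u+22$ | $4u+14$ |
| $431$ | $6u+16$ | $7u+18$ | $u\ge1$ | $3311$ or $3221$, $u+4$; $4211$, $2u+6$ | $9u+22$ | $4u+13$ $(4/31)$ |
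| $44$ | $6u+18$ | $8u+23$ | $u\ge1$ | $431$ or $422$, $2u+8$ | $9u+22$ | $4u+16$ |
| $53$ | $6u+17$ | $8u+23$ | $u\ge4$ | $431$ or $332$, $u+5$; $521$, $C+4u+8$ | $9u+22$ | $C+5u+13$ |

*Proof.* Read the payments from Tables 1 and 2 and Lemma 4, with $u+e-1$ tests left. Putting all kept blocks on one side is never cheaper, since we may discard blocks.

For $I=0$, sides with five or more rows need a comment. In Case 2 of Proposition 3, the term $L_a(u-1)$ then makes $p$ exceed $G(u)-G(u-1)$ by at least $\binom{u-1}2$. This settles the first three lines. The remaining distributions cost at least the following.

- For $3221$: $32/21$, $221/3$ and $321/2$ cost $4u+11$, and $322/1$ costs $8u+9$.
- For $2222$: $222/2$ costs $4u+12$.
- For $332$: $32/3$ costs $4u+14$, and $33/2$ costs $4u+13+2C$.
- For $431$: $41/3$ costs $C+5u+12$, and $43/1$ costs $7u+10$.

Now apply (6) line by line. For $I\ge2$ use the basic bound on $\rho'$. For $I=1$ use an earlier line where one applies, and the basic bound otherwise.

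For $I=0$, the basic bound at level $u-1$ settles the first three lines, $332$ and $53$. For $431$ and $44$ it settles $u=1$, and induction does the rest. For $3221$ and $2222$, the same entries first show that $\rho$ exceeds the basic bound by at least two for all $u\ge3$. Using this at level $u-1$ gives $7u+19$ and $8u+20$. ∎

The constant in Theorem 1 depends on two more lemmas.

**Lemma 8.** *Suppose a state of profile $3221$ and level $u\ge4$ has $\rho=7u+18$. Then its three-row block and either two-row block have total deficit at least $L_5(u+1)+5$.*

*Proof.* We start with two facts about equality in Table 1.

(a) In a state $211$ of total $2r+1$, the two-row block has deficit at least two. Indeed, cloning it must raise the total to at least $2r+3$.

(b) In a state $22$ of total $2r$, with $r\ge2$, both deficits are at least $\min(3,r-1)$. This is clear for $r=2$. For larger $r$, splitting both blocks would need a total of $2r+1$. If neither is split, each pays one and induction applies. If one is split, the other pays exactly one and has deficit at least three by (a). The piece accompanying this payment has deficit at least $r-1$.

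Mark the five rows named in the lemma. At any stage let $w$ be the level of the marked blocks alone, and let $\sigma$ be their total deficit minus $L_5(w)$. We know $\sigma\ge1$ for $2111$ and $311$, $\sigma\ge2$ for $221$, and $\sigma\ge3$ for $32$. Suppose the marked blocks pay $q$. Then $\sigma=\sigma'+q$ if exactly one of them is split, and $\sigma=\sigma'+q-(w+2)$ if none is.

For $u\ge4$, equality in the lines $32111$, $22211$ or $3221$ of Lemma 7 forces $I=1$, the least payment, and equality in the mixed answer. Here $I=0$ is excluded by the bounds at level $u-1$ proved above. We work backwards through the four states that can arise.

*State $221111$ with $\rho=4u+8$, marked part $221$, $w=u$. We claim $\sigma\ge3$.* Splitting both blocks gives $\sigma\ge u+3$. Splitting neither gives $q\ge u+3$, so $\sigma\ge3$. Splitting one forces $p=2u+4$, which only the sides $211/11$ allow. Then $q\ge2$ by (a).

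*State $32111$, marked part $32$, $w=u$. We claim $\sigma\ge4$.* Splitting the three rows leads to the previous state, with $q\ge1$. Splitting the two rows gives $q\ge u+2$.

*State $22211$, marked part $221$, $w=u+1$. We claim $\sigma\ge4$.* The kept two-row blocks share a side and pay exactly $2u+4$. If a marked block is split, the other pays at least three by (b). Otherwise $\sigma\ge2+(2u+4)-(u+3)$.

*State $3221$, marked part $32$, $w=u+1$. We claim $\sigma\ge5$.* Splitting the three rows leads to $22211$, with $q\ge1$. Splitting the marked two gives $q\ge u+3$. Splitting the unmarked two leads to $32111$, with $q\ge u+4=(w+2)+1$. ∎

**Lemma 9.** *If $[\beta]_3,[a]_2$ has level $w\ge3$ and $\beta<L_5(w+1)$, then $\beta+2a\ge L_5(w+1)+3$.*

*Proof.* Put $E=\beta+2a-L_5(w+1)$. Cloning the two-row block gives $E\ge1$ at every nonnegative level. For $w\ge2$ consider the first test.

- If both blocks are split, then $\beta+a\ge L_5(w+1)+1$. So $E\ge2$, and $E\ge3$ when $\beta<L_5(w+1)$.
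- If only the three rows are split, clone the kept block in the mixed answer. The resulting total is at least $L_5(w+1)+1$. The payment counts twice, so $E\ge3$.
- If only the two rows are split, add the mixed bound $L_5(w)+1$ and the bound $2w+3$ for the pure answer $31$. This gives $E\ge w+1$.
- If neither is split, the weighted payment is at least $w+4=\Delta_5(w)+1$. So $E$ is larger than its value in the mixed answer.

Thus $E\ge2$ for all $w\ge2$. For $w\ge3$ the last case therefore gives $E\ge3$ as well. ∎

### 4.3 Why no strategy does better

Let $k\ge11$ and $u_0=k-7$. Suppose $B(k)+g$ columns are searchable, with $g\ge1$. The initial state has level $u_0$ and $\rho=8u_0+23-g$. We shall prove that $3g\le u_0-6=k-13$.

**The first two tests.** Doubling (5) rules out leaving seven rows together. Lemma 7 rules out $44$ and $53$. So the first mixed answer is $[M]_6,[Y]_2$. One pure answer is $[Y]_6$, so (4) gives $Y\ge L_6(u_0+1)+6$. Subtracting this from the total,
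$$M\le L_6(u_0+2)-g.$$
We use the identity $L_6(w+1)=2L_5(w)+1$.

If the second test leaves five of the six rows together, doubling gives $M\ge2L_5(u_0+1)+2$, which is too large. Splitting both blocks gives $\rho\ge9u_0+24$. Splitting the six evenly gives $\rho\ge8u_0+23$. Hence the second mixed answer has profile $422$ and $\rho\le8u_0+22-g$. *Mark* the two blocks descended from the six rows.

**Waiting for a marked split.** Follow mixed answers until the next test is about to split a marked block. Let $w$ be the level of the marked pair, and write its total deficit as
$$M=L_6(w+1)-\mu=2L_5(w)+1-\mu.$$
Initially $w=u_0+1\ge5$ and $\mu\ge g$. At each waiting test the marked pair pays at least $2w+5=\Delta_6(w)+1$, so $w$ falls by one and $\mu$ rises. At $w=2$ we would have $\mu\ge4$, whereas Lemma 4 gives $\mu\le2$. So the wait ends with $w\ge3$.

At most one waiting test splits the unmarked block. It pays at least $2u+7$ and changes the profile to $4211$. Let $i$ count the other waiting tests, which split nothing. At the end $u=u_0-i$ and $\mu\ge g+i$.

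In profile $422$, such a test has $u\ge3$ and pays at least $4u+14$: the sides $4/22$ cost this much, and $42/2$ cost $4u+12+2C$. In profile $4211$, it has $u\ge4$ and pays at least $4u+11$: the sides $4/211$ cost this much, and the others exceed $G(u)-G(u-1)=4u+7$ by at least $\binom{u-1}2$, in fact by at least four, as Table 2 shows for $41/21$, $42/11$, $411/2$ and $421/1$. By (6), $\rho$ falls by at least twelve or nine respectively. The wait therefore ends in one of two situations:
$$422:\quad w=u+1,\quad\rho\le8u+22-g-4i;\qquad\qquad4211:\quad w=u,\quad\rho\le6u+14-3i.\tag7$$

**The marked split.** Suppose the marked two-row block is split. If the four-row block is split too, then $M\ge L_6(w+1)$. If it is kept, then $M\ge L_6(w)+3+(2w+4)$. Both contradict $\mu\ge1$.

So the four-row block is split and the marked two-row block is kept. Splitting an unmarked block as well would give $\rho\ge9u+22$, contrary to (7).

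Suppose the four rows split evenly. Then $p\ge2$, and the mixed answer is $2222$ or $22211$. This contradicts (7), by Lemma 7 when $i=0$ and by the basic bounds when $i\ge1$.

The four rows therefore split into $[\alpha]_3,\beta$, and one pure answer contains $[\beta]_3$. In the mixed answer, $[\alpha]_3$ and the marked two-row block have total $L_5(w)+3+x$ with $x\ge0$. If the latter block pays $q\ge1$, then
$$\beta+q=L_5(w)-2-x-\mu.\tag8$$
Since profile $32$ needs $L_5(w)+3$, this payment is on the side opposite $[\beta]_3$.

In profile $4211$, either a star joins that payment, giving $p\ge u+4$, or both stars join $[\beta]_3$, giving $p\ge L_5(w+1)+1-\beta>u+4$. The mixed answer $32111$ then yields $\rho\ge6u+15$, contrary to (7).

So the profile is $422$, and the mixed answer is $3221$. If the two kept blocks shared a side, then $\rho\ge(2u+8)+(7u+15)$, again too large. Hence the unmarked block pays some amount $a$ beside $[\beta]_3$. Lemma 9 and (8) give $2a\ge u+10+x+\mu$. Since $\rho=\rho'+q+a$,
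$$2\rho-\mu\ge(2\rho'+x)+u+12.$$
On the other hand, (7) and $\mu\ge g+i$ give
$$2\rho-\mu\le16u+44-3g-9i.$$

If $i=0$, Lemmas 7 and 8 show that $2\rho'+x\ge14u+38$, and so $3g\le u_0-6$. If $i\ge1$, the basic bound gives $2\rho'+x\ge14u+30$, and so $3g\le u_0+2-10i\le u_0-8$.

Thus a positive gain requires $3g\le k-13$. Together with Section 4.1, this completes the proof of Theorem 1. ∎

## 5. What happens for a larger shore?

Proposition 3 bounds the deficit below by $L_m(k-m+1)$, which has the leading term stated in Theorem 2. For completeness we give the matching strategy, a form of the binary labelling in [K1].

Let $\gamma_i(t)=\sum_{2^j<i}\binom tj$. Aigner's stars, with deficits $\gamma_1(t),\gamma_2(t),\dots$, are searchable in $t$ tests [A88, Prop. 3.24]. To see this, alternate their sides and induct using $\gamma_i(t)=\gamma_i(t-1)+\gamma_{\lceil i/2\rceil}(t-1)$.

Put $t=k-d-1$ and give the rows distinct labels of $d+1$ bits. Form one group of columns for each possible label. The groups complementary to rows $2^d+1,\dots,m$ get deficit $\gamma_m(t)$, and all other groups get $\gamma_{2^d}(t)$. Test the bits in turn.

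Each surviving row determines its column group, and distinct rows determine distinct groups, so only stars remain. If every answer is one, the star of row $i$ has deficit at least $\gamma_i(t)$. Any other answer fixes a bit of the row and leaves at most $2^d$ stars, each of deficit at least $\gamma_{2^d}(t)$. Aigner's strategy finishes in either case. The total deficit is
$$(m-2^d)\binom td+2^{d+1}\sum_{j<d}\binom tj,$$
which proves Theorem 2.

### What remains open

We have not treated the individual values below the ranges of Theorem 1, which are certified in [K1] and [K3]. Proposition 3 and Lemma 4 hold for any number of rows. One further look at the first test made them exact for six and seven, while eight needed a weighted count. We do not know whether such counts determine $n(k,9)$.

## References

[A86] M. Aigner, Search problems on graphs, *Discrete Applied Mathematics* 14 (1986), 215–230.

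[A88] M. Aigner, *Combinatorial Search*, Wiley–Teubner, 1988.

[F82] A. Frank, An algorithm for submodular functions on graphs, *Annals of Discrete Mathematics* 16 (1982), 97–120.

[K1] F. Karpelevitch, Quantitative group testing with a fixed shore: sharp asymptotics and exact formulas, arXiv:2611.09076 (2026).

[K2] F. Karpelevitch, Aigner's majorization conjecture in quantitative group testing: counterexamples and eventual sufficiency for star forests, arXiv:2609.38284 (2026).

[K3] F. Karpelevitch, Certified exact bounds for adaptive quantitative group testing with two defectives, arXiv:2609.38489 (2026).

[LWT18] S. Li, X. Wu and E. Triesch, A ternary search problem on two disjoint sets, *Discrete Applied Mathematics* 251 (2018), 221–235.
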